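\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\Spec{\operatorname{Spec}}
\def\depth{\operatorname{depth}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\Af{{\mathbb A}}
\def\HH{{\mathbb H}}
\def\E{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\newcommand{\Kx}{k[X]}

\begin{document}

\title[A Macaulay theorem for local rings]{A Macaulay theorem for Cohen-Macaulay and Gorenstein local rings}
\author{Claude}
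\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a polynomial ring, localized at the origin, that lies between an ideal $\fa$ with $r$ generators and its power $\fa^{q+1}$. We show that $I$ can be approximated to any order by Cohen-Macaulay primes of height $r+2q$ and by Gorenstein primes of height $r+2q+1$, whenever these heights are less than the number of variables. It follows that a sequence $h_0,\dots,h_t$ with $h_t \ge \binom{3t+d-3}{t}$ begins the Hilbert function of a Cohen-Macaulay local domain of dimension $d\ge 1$ if and only if it satisfies Macaulay's inequalities. There is an analogous result for Gorenstein domains. The threshold is optimal for $t=2$, and it must grow exponentially in $t$.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert function of a local ring $(R,\mm)$ is defined by $H_R(i) = \dim_{R/\mm} \mm^i/\mm^{i+1}$. It is the Hilbert function of the tangent cone of $R$. Hence it is an {\em O-sequence}, i.e.\ it satisfies the inequalities by which Macaulay characterized the Hilbert functions of standard graded algebras \cite[Theorem 4.2.10]{BH}. Macaulay's theorem also describes the Hilbert functions of graded Cohen-Macaulay algebras, because one can factor out a regular sequence of linear forms. For a Cohen-Macaulay local ring this argument breaks down, since the tangent cone may have depth zero. It is a classical problem to find the restrictions that the Cohen-Macaulay or Gorenstein property imposes on $H_R$. We refer to the surveys of Valla \cite{Va} and Rossi \cite{Ro}.

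Much of the work on this problem concerns dimension one. Elias \cite{El} proved that $H_R$ does not decrease if the embedding dimension is three. Cohen-Macaulay rings with decreasing Hilbert function were found by Herzog and Waldi \cite{HW}, Eakin and Sathaye \cite{ES}, and Orecchia \cite{Or}, and Gorenstein rings by Oneto, Strazzanti and Tamone \cite{OST}. These are special families of examples, which leave open how general such a Hilbert function can be. We shall show that, in every positive dimension and above an explicit threshold, its initial segments obey no restriction other than Macaulay's.

The problem is really one about leading ideals. Let $\Kx = k[x_1,\dots,x_n]$ be a polynomial ring over an infinite field, and let $Q = \Kx_{(X)}$ with maximal ideal $\mm$. The tangent cone of $Q/J$ is defined by the leading ideal $L_<(J)$ for the reverse degree order, which is a local monomial preorder in the sense of Kemper, Trung and Anh \cite{KTA}. They showed, for every monomial preorder, that properties such as Cohen-Macaulay, Gorenstein, normal and integral descend from the leading ideal to the given ideal. We ask in the other direction what $L_<(J)$ can be if $Q/J$ has all these properties. The part of $L_<(J)$ in degrees less than $N$ depends only on $J+\mm^N$. So we want to know which ideals $I$ are $\mm$-adic limits of Cohen-Macaulay or Gorenstein primes of a given height.

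If $Q/I$ is already Cohen-Macaulay, approximations that preserve this property have been studied by Adamus and Patel \cite{AP}. Our concern is with ideals far from this case, for instance with $\depth Q/I = 0$. There are two naive approaches. One can take a complete intersection inside $I$, but it misses most generators of $I$. Or one can add general terms of high order to all generators, but if there are at least $n$ of them, the result is $\mm$-primary. We have to perturb arbitrarily many equations in such a way that they still define a variety of small codimension.

Our main result (Theorem \ref{main}) says that this is possible under a simple condition. Suppose that
$$\fa^{q+1} \subseteq I \subseteq \fa,$$
where $\fa \subseteq \mm$ is generated by $r$ elements, and let $r+2q \le c < n$. Then for every $N$ there is a prime $J$ of height $c$ such that $Q/J$ is Cohen-Macaulay and
$$J + \mm^N = I + \mm^N.$$
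If $c > r+2q$, the ring $Q/J$ can be chosen Gorenstein. In both cases it can be chosen normal if its dimension is at least two. The number of generators, the depth and the embedded components of $I$ play no role. In particular, every cone that contains a linear space of dimension $d+2t+1$ agrees up to degree $t$ with the tangent cone of a Gorenstein domain of dimension $d$.

Applying this to lex-segment ideals we obtain the announced Macaulay theorem (Theorem \ref{Macaulay}). For $d,t \ge 1$, a sequence $h_0,\dots,h_t$ with
$$h_t \ge \binom{3t+d-3}{t}$$
begins the Hilbert function of a $d$-dimensional Cohen-Macaulay local domain if and only if it is an O-sequence. The same holds for Gorenstein domains if $h_t \ge \binom{3t+d-2}{t}$. Note that the threshold does not depend on $h_1,\dots,h_{t-1}$, which may be arbitrarily large compared with $h_t$.

Some threshold is necessary. We shall prove that further inequalities hold for all Cohen-Macaulay rings if $h_t$ is less than $\binom{t+d+1}{t}$ or less than $\binom{2t+d-2}{t}$, where $t \ge 2$. Therefore our threshold is exact for $t=2$, and the exact one grows exponentially in $t$. We do not determine its value for $t \ge 3$. We also stress that our results prescribe initial segments and not entire Hilbert functions.

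The proof rests on a generic perfect ideal that deforms a truncated symmetric algebra. We obtain the underlying free resolution by splicing one half of a Koszul complex with the dual of the other half. This device goes back to the work of Migliore, Nagel and Peterson \cite{MNP}, who proved that a regular section of a Buchsbaum-Rim sheaf of even rank defines an arithmetically Cohen-Macaulay scheme; see also Kustin \cite{Ku}. They start from a map of free modules. We start from a complex $F \to E \to V$, and it is the cokernel of the second map that allows us to prescribe the equations of low order. We will not use their results.

There are four sections. Section 1 constructs the generic perfect ideal, and Section 2 specializes it to prove the approximation theorem. The applications to leading ideals and Hilbert functions are given in Section 3. Section 4 contains the lower bounds for the threshold. Standard facts of commutative algebra can be found in \cite{BH}.

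%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A generic perfect ideal}

Fix integers $r,q \ge 1$ and $p \ge 3$, and set $m := r+2q+p$. Let $Y = (y_{ij})$ be an $r\times m$ matrix of indeterminates and $S = \{s_1,\dots,s_r\}$ another set of indeterminates. The forms
$$\lambda_j := y_{1j}s_1 + \cdots + y_{rj}s_r, \qquad j = 1,\dots,m,$$
are $m$ generic elements of the ideal $(S)$. We call a scheme of finite type over $k$ {\em smooth in codimension $3$} if it is smooth outside a closed subset of codimension at least $4$.

\begin{Theorem} \label{generic}
There are finite sets of indeterminates $U,T$ and an ideal $\fP$ of height $r+2q$ in $k[Y,U,T,S]$ such that \par
{\rm (a)} $\fP + (T) = (\lambda_1,\dots,\lambda_m) + (S)^{q+1} + (T)$, \par
{\rm (b)} the scheme $W$ defined by $\fP$ is Cohen-Macaulay, \par
{\rm (c)} $W$ is geometrically integral and smooth in codimension $3$.
\end{Theorem}

We begin with the construction. Choose generators $v_1,\dots,v_l$ of the kernel of the map $k[Y]^m \to k[Y]^r$ given by $Y$. Let $U = (u_{ij})$ be an $l \times p$ matrix of indeterminates, let $T$ be a set of $\binom{m}{p+1}$ indeterminates, and set $B := k[Y,U,T]$. Let $F$, $E$, $V$ be the free $B$-modules with bases $z_1,\dots,z_p$, $e_1,\dots,e_m$ and $s_1,\dots,s_r$, respectively. Then $B[S] = \Sym V$, and we have a complex
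$$F \stackrel{\beta}{\longrightarrow} E \stackrel{\alpha}{\longrightarrow} V, \qquad \alpha(e_j) = \lambda_j, \quad \beta(z_j) = \sum_i u_{ij}v_i.$$
Let $\tau: \bigwedge^{p+1}E \to B$ be the linear form whose values on the standard basis are the indeterminates $T$. Define $g: E \to B$ by
$$g(e) := \tau\big(e \wedge \beta(z_1) \wedge \cdots \wedge \beta(z_p)\big).$$
Then $g\beta = 0$. The perturbed equations we are interested in are
$$f_j := \lambda_j - g(e_j) \in B[S], \qquad j = 1,\dots,m.$$

Let $Z_0 \subset \Spec B$ be the closed set where $\alpha$ is not surjective. Outside $Z_0$, the sheaf $\E := \ker\alpha$ is a subbundle of $E$ of rank $p+2q$. Let $Z$ be the union of $Z_0$ and the closed set where $\beta$ has rank less than $p$. On $\Omega := \Spec B \setminus Z$ we have a vector bundle $M := \E/\beta(F)$ of rank $2q$. Its determinant is trivial because $F,E,V$ are free. The form $-g$ induces a map $\psi: M \to \cO_\Omega$.

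\begin{Lemma} \label{codim}
{\rm (a)} $Z_0$ has codimension $p+2q+1$. Outside $Z_0$, the locus where $\beta$ has rank at most $p-i$ has codimension $i(2q+i)$ for $1 \le i \le p$. In particular, $Z$ has codimension $2q+1$. \par
{\rm (b)} The zero scheme of $\psi$ is smooth, geometrically integral, and of codimension $2q$ in $\Omega$.
\end{Lemma}

\begin{proof}
The maximal minors of $Y$ generate an ideal of height $m-r+1 = p+2q+1$. Fix a value of $Y$ of rank $r$. The $v_i$ span the corresponding fiber of $\E$. Hence $U \mapsto \beta$ is a linear surjection onto a space of $(p+2q)\times p$ matrices, and (a) follows from the codimension formula for generic determinantal varieties.

We have $\Omega = \Omega' \times \Spec k[T]$, where $\Omega'$ is open in $\Spec k[Y,U]$. Over $\Omega'$, the assignment $\tau \mapsto \psi$ is a composition of two surjections of vector bundles,
$$\textstyle \bigwedge^{p+1}E^* \longrightarrow (E/\beta(F))^* \longrightarrow M^*.$$
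The zero scheme of $\psi$ is the total space of its kernel. This proves (b).
\end{proof}

By Lemma \ref{codim}(b), the Koszul complex $K = \bigwedge M$ of $\psi$ is acyclic, i.e.\ it has no homology in positive degrees. Let $K^{(i)}$ denote its subcomplex $\bigwedge^iM \to \cdots \to \bigwedge^0M$. Our next step is to represent $K^{(i)}$ by a free complex that is defined on all of $\Spec B$.

Let $D(F)$ be the divided power algebra of $F$, and consider the Tate complex
$$\textstyle P := \Sym V \otimes_B \bigwedge E \otimes_B D(F).$$
Here $V$, $E$, $F$ have homological degrees $0$, $1$, $2$, and the differential is the $B[S]$-linear derivation with
$$\partial e_j = f_j, \qquad \partial z_j^{(i)} = \beta(z_j)z_j^{(i-1)}.$$
We have $\partial^2 = 0$ because $(\alpha-g)\beta = 0$. We give $\Sym^aV \otimes \bigwedge^bE \otimes D_c(F)$ the {\em weight} $a+b+c$. The differential does not increase the weight. So the terms of weight at most $i$ form a subcomplex $P^{(i)}$. It consists of finite free $B$-modules and lies in homological degrees $0,\dots,2i$.

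\begin{Lemma} \label{truncation}
For every $i \ge 0$, the complexes $P^{(i)}|_\Omega$ and $K^{(i)}$ are isomorphic in the derived category of $\Omega$.
\end{Lemma}

\begin{proof}
On $\Omega$, the sheaf $P' := \bigwedge \E \otimes D(F)$ is a subcomplex of $P$. There is a chain map $P' \to K$ that kills $D_c(F)$ for $c>0$ and is induced by $\E \to M$. Both $P' \to P$ and $P' \to K$ respect the filtrations by weight, where $\bigwedge^b M$ has weight $b$. It is enough to show that they induce quasi-isomorphisms on the associated graded complexes. These are obtained by replacing $g$ with $0$.

Locally we can write $E = V' \oplus \beta(F) \oplus M'$, where $\alpha$ maps $V'$ isomorphically onto $V$ and $\E = \beta(F) \oplus M'$. The associated graded complex of $P$ is then the tensor product of the three complexes
$$\textstyle \Sym V \otimes \bigwedge V', \qquad \bigwedge \beta(F) \otimes D(F), \qquad \bigwedge M',$$
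where the last has zero differential. That of $P'$ is the product of the last two, and that of $K$ is the last. The first two are exact in every positive weight and equal to the structure sheaf in weight $0$. The assertion follows.
\end{proof}

Let $B[S]_{\le i}$ denote the $B$-module of the polynomials of degree at most $i$ in $S$, and set
$$A := H_0(P^{(q)}) = B[S]_{\le q}\Big/\sum_{j=1}^m B[S]_{\le q-1}f_j.$$
The complex $P^{(q)}$ is not acyclic. The key point is that it can be completed to a resolution of $A$ without increasing its length.

\begin{Proposition} \label{perfect}
$A$ is a perfect $B$-module of grade $2q$.
\end{Proposition}

\begin{proof}
For a complex $C$ we write $C[a]$ for the shifted complex with $C[a]_i = C_{i-a}$. The pairings $\bigwedge^iM \otimes \bigwedge^{2q-i}M \to \det M \cong \cO_\Omega$ make $K$ self-dual. They identify $K/K^{(q)}$ with $(K^{(q-1)})^*[2q]$. Therefore $K$ is the cone of a morphism $(K^{(q-1)})^*[2q-1] \to K^{(q)}$. Set
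$$C := (P^{(q-1)})^*[2q-1].$$
This is a complex of finite free $B$-modules in homological degrees $1,\dots,2q-1$. By Lemma \ref{truncation}, there is a morphism $\delta: C|_\Omega \to P^{(q)}|_\Omega$ in the derived category of $\Omega$ whose cone is isomorphic to $K$.

We claim that $\delta$ is the restriction of a chain map $C \to P^{(q)}$. Let $\cH := \Hom_B(C,P^{(q)})$. Then $\delta$ is an element of the hypercohomology $\HH^0(\Omega,\cH)$, and there is an exact sequence
$$H_0(\cH) \longrightarrow \HH^0(\Omega,\cH) \longrightarrow \HH^1_Z(\cH).$$
The last module has a finite filtration by subquotients of the local cohomology modules $H_Z^{i+1}(\cH_i)$. Since $C$ lies in degrees $\ge 1$ and $P^{(q)}$ in degrees $\le 2q$, we have $\cH_i = 0$ for $i \ge 2q$. For $i < 2q$ we have $H_Z^{i+1}(\cH_i) = 0$, because $\cH_i$ is free and $Z$ has codimension $2q+1$ by Lemma \ref{codim}(a). So $\HH^1_Z(\cH) = 0$, which proves the claim.

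Let $G$ be the mapping cone of such a chain map, so that $G_i = P^{(q)}_i \oplus C_{i-1}$. It is a free complex in degrees $0,\dots,2q$. It agrees with $P^{(q)}$ in degrees $0$ and $1$, whence $H_0(G) = A$. Moreover, $G|_\Omega$ is quasi-isomorphic to the acyclic complex $K$. By the acyclicity lemma \cite[Lemme 1.8]{PS}, a complex of finite free modules of length $2q$ is acyclic if it is so at all primes $\fp$ with $\depth B_\fp < 2q$. All these primes lie in $\Omega$. Hence $G$ is a free resolution of $A$ of length $2q$. By Lemma \ref{codim}, the support of $A$ has codimension $2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We first give $A$ a ring structure. Let $A' := B[S]/(f_1,\dots,f_m)$. Near a point outside $Z_0$ we may change the basis of $E$ so that $\alpha(e_j) = s_j$ for $j \le r$ and $\alpha(e_j) = 0$ for $j > r$. Then $f_j = s_j - g(e_j)$ for $j \le r$ and $f_j = -g(e_j)$ for $j>r$. This shows that outside $Z_0$, both $A$ and $A'$ are the quotient of the structure sheaf by the ideal $g(\E)$, and that the natural map $A \to A'$ is an isomorphism there.

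For $\fp \in Z_0$ we have $\depth A_\fp \ge \height \fp - 2q \ge 2$ by Proposition \ref{perfect} and Lemma \ref{codim}(a). Hence $A$ is the module of its sections over $\Spec B \setminus Z_0$. So $A$ is also the ring of sections of $A'$ over this open set. We obtain a $B$-algebra homomorphism $B[S] \to A' \to A$ whose restriction to $B[S]_{\le q}$ is the defining projection. It is surjective, and its kernel is the saturation
$$\fP := (f_1,\dots,f_m) : I_r(Y)^\infty,$$
where $I_r(Y)$ is the ideal of maximal minors. Since $A$ is a perfect $B$-module of grade $2q$, the scheme $W = \Spec A$ is Cohen-Macaulay of pure dimension $\dim B - 2q$. This proves (b) and shows that $\height \fP = r+2q$.

Give the variables $S,T$ degree $1$ and the variables $Y,U$ degree $0$. Then the $f_j$, and hence $\fP$, are homogeneous. The graded ring $A/TA$ is generated as a $k[Y,U]$-module by elements of degree at most $q$. Thus it vanishes in degrees greater than $q$, and we get a surjection
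$$k[Y,U,S]\big/\big((\lambda_1,\dots,\lambda_m) + (S)^{q+1}\big) \longrightarrow A/TA.$$
Since $g \equiv 0$ modulo $(T)$, the defining presentation of $A$ shows that this map is bijective. This proves (a).

It remains to prove (c). The morphism $W \to \Spec B$ is finite, and $Z$ has codimension $2q+1$. So the part of $W$ over $\Omega$ is dense in $W$. It is smooth and geometrically integral by Lemma \ref{codim}(b). Being Cohen-Macaulay, $W$ is geometrically integral.

For the last assertion it suffices to show that $W$ is smooth outside the preimage of a closed set of codimension at least $2q+4$ in $\Spec B$. Since $p \ge 3$, Lemma \ref{codim}(a) allows us to discard $Z_0$ and the locus where $\beta$ has rank at most $p-2$. So consider a point outside $Z_0$ where $\beta$ has rank $p-1$. We may assume that $\beta(z_1),\dots,\beta(z_{p-1})$ are independent there, and we complete them to a local basis of $\E$ by sections $e'_0,\dots,e'_{2q}$. Let $\xi_i$ be the coefficient of $e'_i$ in $\beta(z_p)$. Near the point, $Z$ is defined by $\xi_0,\dots,\xi_{2q}$. The differentials of these functions are independent along $Z$, as one sees by varying the last column of $U$. The ideal $g(\E)$, which defines $W$ in $\Spec B$, is generated by the elements
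$$g(e'_j) = \sum_{i=0}^{2q} \omega_{ji}\xi_i, \qquad \omega_{ji} := \tau\big(e'_j \wedge \beta(z_1) \wedge \cdots \wedge \beta(z_{p-1}) \wedge e'_i\big).$$
At a point of $Z$, their Jacobian matrix has the same rank as the alternating matrix $(\omega_{ji})$. Hence $W$ is smooth if this rank is $2q$. For fixed $Y$ and $U$, the map $\tau \mapsto (\omega_{ji})$ is a linear surjection onto the alternating matrices of size $2q+1$. Those of rank less than $2q$ have codimension $3$. So the points in question have codimension $(2q+1)+3$ in $\Spec B$, as required.
\end{proof}

\begin{Remark}
{\rm The height of $\fP$ does not depend on the number $m$ of the equations $f_j$. This is the feature on which all our applications rely.}
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Approximation by Cohen-Macaulay and Gorenstein primes}

Let $Q = \Kx_{(X)}$, where $\Kx = k[x_1,\dots,x_n]$ and $k$ is an infinite field, and let $\mm$ be the maximal ideal of $Q$.

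\begin{Theorem} \label{main}
Let $\fa \subseteq \mm$ be an ideal generated by $r \ge 0$ elements. Let $I$ be an ideal with $\fa^{q+1} \subseteq I \subseteq \fa$ for some $q \ge 0$. Let $c<n$ and $N \ge 1$. \par
{\rm (a)} If $c \ge r+2q$, there is a prime $J$ of height $c$ such that $Q/J$ is Cohen-Macaulay and $J + \mm^N = I + \mm^N$. \par
{\rm (b)} If $c \ge r+2q+1$, there is such a prime for which $Q/J$ is Gorenstein. \par
\noindent In both cases $Q/J$ can be chosen normal if $n-c \ge 2$.
\end{Theorem}

We will deduce this from Theorem \ref{generic} by a general substitution of the variables. We need the following form of Bertini's theorem, which holds in any characteristic \cite[Section I.6]{Jo}. Let $W$ be a locally closed subscheme of positive dimension of a projective space over $k$. Then a general hyperplane section of $W$ has dimension $\dim W - 1$. It is smooth if $W$ is smooth. It is geometrically irreducible if $W$ is geometrically irreducible and $\dim W \ge 2$.

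\begin{Proposition} \label{specialization}
Let $\fP \subset k[w_1,\dots,w_b]$ be an ideal of height $c<n$. Assume that the scheme $W$ defined by $\fP$ is Cohen-Macaulay, geometrically integral and smooth in codimension $3$. Let $\varphi: k[w_1,\dots,w_b] \to Q$ be a $k$-algebra homomorphism such that $I := \varphi(\fP)Q$ is a proper ideal, and let $N \ge 1$. \par
{\rm (a)} There is a prime $J$ of height $c$ such that $Q/J$ is Cohen-Macaulay and $J + \mm^N = I + \mm^N$. \par
{\rm (b)} If $c+1<n$, there is a prime $J'$ of height $c+1$ such that $Q/J'$ is Gorenstein and $J' + \mm^N = I + \mm^N$. \par
\noindent Moreover, $Q/J$ and $Q/J'$ can be chosen regular at all non-maximal primes of height at most $2$.
\end{Proposition}

\begin{proof}
Set $d := n-c$. Choose polynomials $\varphi_i \in \Kx$ congruent to $\varphi(w_i)$ modulo $\mm^N$. Since $I$ is proper, the point $o := (\varphi_1(0),\dots,\varphi_b(0),0)$ lies on $W_0 := W \times \Af^n$. Let $\cL$ be the vector space spanned by the monomials in $X$ of degrees $N$ and $N+1$ and by their products with $w_1,\dots,w_b$. It defines an immersion of $\Af^b \times (\Af^n \setminus \{0\})$ into a projective space. Indeed, where $x_i \ne 0$, all coordinate functions are quotients of elements of $\cL$ by $x_i^N$. The larger spaces $k(w_i-\varphi_i) + \cL$ then define immersions as well.

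For $i = 1,\dots,b$ we choose successively a general element $\varepsilon_i \in \cL$, and we let $W_i$ be the subscheme of $W_{i-1}$ defined by
\begin{equation} \label{graph}
w_i = \varphi_i + \varepsilon_i.
\end{equation}
Let $W_i^\circ$ be the part of $W_i$ over $\Af^n \setminus \{0\}$. Then $W_i^\circ$ is a general hyperplane section of $W_{i-1}^\circ$. By Bertini's theorem and induction, $W_i^\circ$ is geometrically irreducible of dimension $b+d-i$ and smooth in codimension $3$. Note that the dimension is at least $d+1 \ge 2$ before each cut.

The only point of $W_b$ over $0 \in \Af^n$ is $o$, and every component of $W_b$ has dimension at least $d \ge 1$. Hence $W_b$ is irreducible of dimension $d$. It is cut out by $b$ equations from the Cohen-Macaulay scheme $W_0$ of dimension $b+d$. So it is Cohen-Macaulay. Being generically smooth, it is integral.

The equations \eqref{graph} are linear in $w_1,\dots,w_b$, and their coefficient matrix is the identity modulo $\mm^N$. Over $Q$ they are therefore equivalent to equations $w_i = \varphi'_i$ with $\varphi'_i \in Q$ and $\varphi'_i \equiv \varphi_i$ modulo $\mm^N$. Thus the local ring of $W_b$ at $o$ is $Q/J$, where $J$ is generated by the image of $\fP$ under $w_i \mapsto \varphi_i'$. We have $J + \mm^N = I+\mm^N$. This proves (a), together with the regularity assertion for $Q/J$.

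Now assume that $d \ge 2$. Let $R$ be the coordinate ring of $W_b$ and $\omega$ its canonical module, which is torsion-free of rank one. Let $\Sigma$ be a finite dimensional vector space generating the module $\Hom_R(\omega,R)$. Let $W'$ be the smooth locus of $W_b^\circ$. On $W'$ the sheaf $\omega$ is invertible, and the space $\cL\cdot\Sigma$ of sections of $\omega^{-1}$ defines an immersion. So the zero scheme on $W'$ of a general $\sigma \in \cL\cdot\Sigma$ is smooth and irreducible of dimension $d-1$.

The ideal $\sigma(\omega)$ is isomorphic to $\omega$ and is contained in $(X)^NR$. By \cite[Proposition 3.3.18]{BH}, $R/\sigma(\omega)$ is Gorenstein of pure dimension $d-1 \ge 1$. The complement of $W'$ in $W_b$ consists of $o$ and a set of dimension at most $d-4$. Hence $R/\sigma(\omega)$ is a domain whose singular locus away from $o$ has codimension at least $3$. Its localization at $o$ has the form $Q/J'$ with $J \subseteq J' \subseteq J + \mm^N$. This proves (b) and the regularity assertion for $Q/J'$.
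\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $c_0 := c$ in case (a) and $c_0 := c-1$ in case (b). By Proposition \ref{specialization} and Serre's normality criterion, it suffices to write $I = \varphi(\fP)Q$ for an ideal $\fP$ of height $c_0$ as in that proposition. Let $\fa = (a_1,\dots,a_r)$. Adding zeros to this list, we may assume that $c_0 = r+2q$.

If $r = 0$ or $q = 0$, then $I = \fa$ is generated by $c_0$ elements, and we can take $\fP = (w_1,\dots,w_{c_0})$. So let $r,q \ge 1$. Choose $m \ge r+2q+3$ generators of $I$, and write them in the form $\sum_i c_{ij}a_i$ with $c_{ij} \in Q$, $j = 1,\dots,m$. Let $\fP$ be the ideal of Theorem \ref{generic}, and define $\varphi$ by
$$s_i \mapsto a_i, \qquad y_{ij} \mapsto c_{ij}, \qquad U \mapsto 0, \qquad T \mapsto 0.$$
By Theorem \ref{generic}(a), $\varphi(\fP)Q = I + \fa^{q+1} = I$.
\end{proof}

If the order of approximation is fixed in advance, the inclusion $\fa^{q+1} \subseteq I$ is not needed.

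\begin{Corollary} \label{jets}
Let $d,t \ge 1$, and let $I$ be an ideal of $Q$ such that $Q/I$ has a regular quotient ring of dimension at least $d+2t+1$. Then there is a prime $J$ such that $Q/J$ is Gorenstein of dimension $d$, normal if $d \ge 2$, and $J + \mm^{t+1} = I + \mm^{t+1}$.
\end{Corollary}

\begin{proof}
By assumption, $I$ is contained in an ideal $\fa \subseteq \mm$ generated by $r \le n-d-2t-1$ elements. Apply Theorem \ref{main}(b) to $I + \fa^{t+1}$ with $q = t$, $c = n-d$ and $N = t+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Leading ideals and Hilbert functions}

We use the terminology of \cite{KTA}. A monomial preorder $<$ is a weak order on the monomials of $\Kx$ that is compatible and cancellative with multiplication. The leading part $L_<(f)$ is the sum of the maximal terms of $f$, and $L_<(I) \subseteq \Kx$ is generated by the leading parts of the elements of $I$. Assume that $<$ refines the reverse degree order, i.e.\ $x^a < x^b$ whenever $\deg x^a > \deg x^b$. This covers the tangent cone as well as the local degree orders used for standard bases.

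\begin{Corollary} \label{leading}
Let $<$ be a monomial preorder that refines the reverse degree order. In Theorem \ref{main}, the ideals $L_<(J)$ and $L_<(I)$ agree in all degrees less than $N$. In Corollary \ref{jets}, they agree in all degrees up to $t$.
\end{Corollary}

\begin{proof}
If $f \in Q$ has order $i$, then $L_<(f)$ is homogeneous of degree $i$ and depends only on the class of $f$ modulo $\mm^{i+1}$. So $L_<(I)$ is homogeneous, and its components of degree less than $N$ depend only on $I + \mm^N$.
\end{proof}

The following example shows that every Artinian standard graded algebra can be built into the tangent cone of a Gorenstein domain.

\begin{Example} \label{fiber}
{\rm Let $C = k[x_1,\dots,x_r]/I_0$ be a graded algebra with $C_{q+1} = 0$. Let $d \ge 1$ and $n = r+d+2q+1$. The ideal
$$I = I_0Q + (x_1,\dots,x_r)(x_{r+1},\dots,x_n)$$
lies between $\fa^{q+1}$ and $\fa = (x_1,\dots,x_r)$. So for every $N$ there is a Gorenstein domain $R$ of dimension $d$, normal if $d \ge 2$, whose tangent cone agrees in degrees less than $N$ with the fiber product $C \times_k k[x_{r+1},\dots,x_n]$. In particular,
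$$H_R(i) = \dim_k C_i + \binom{i+d+2q}{i}, \qquad 1 \le i < N.$$
For $I_0 = \fa^2$ we get the Hilbert function $1,\, n,\, \binom{d+4}{2},\, \binom{d+5}{3},\dots$, where $n$ is arbitrarily large. Using Theorem \ref{main}(a) instead, we get Cohen-Macaulay domains with arbitrarily large $H_R(1)$ and $H_R(i) = \binom{i+d+1}{i}$ for $2 \le i < N$.}
\end{Example}

We call a finite sequence $h_0,\dots,h_t$ an O-sequence if it begins the Hilbert function of a standard graded algebra. By Macaulay's theorem, this means that $h_0 = 1$ and $h_{i+1} \le h_i^{\langle i\rangle}$ for $1 \le i < t$, and such a sequence is realized by a lex-segment ideal \cite[Section 4.2]{BH}. We say that the sequence {\em begins} $H_R$ if $H_R(i) = h_i$ for $0 \le i \le t$.

\begin{Theorem} \label{Macaulay}
Let $d,t \ge 1$, and let $h_0,\dots,h_t$ be non-negative integers with $h_t \ge \binom{3t+d-3}{t}$. The following conditions are equivalent: \par
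{\rm (a)} $h_0,\dots,h_t$ is an O-sequence. \par
{\rm (b)} $h_0,\dots,h_t$ begins the Hilbert function of a Cohen-Macaulay local ring of dimension $d$. \par
{\rm (c)} $h_0,\dots,h_t$ begins the Hilbert function of a Cohen-Macaulay local domain of dimension $d$ that is essentially of finite type over $k$ and normal if $d \ge 2$. \par
\noindent If $h_t \ge \binom{3t+d-2}{t}$, the same holds with Gorenstein in place of Cohen-Macaulay.
\end{Theorem}

\begin{proof}
The implication (c) $\Rightarrow$ (b) is trivial, and (b) $\Rightarrow$ (a) follows by passing to the tangent cone.

Assume (a). Set $n := h_1$. Let $I \subset \Kx$ be the lex-segment ideal for $x_1 > \cdots > x_n$ that is generated in degrees at most $t$ and satisfies $\dim_k (\Kx/I)_i = h_i$ for $i \le t$. Let $s$ be the largest integer with $\binom{t+s-1}{t} \le h_t$. Then $2t+d-2 \le s \le n$. Put $\fa := (x_1,\dots,x_{n-s})$.

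The monomials of degree $t$ in the last $s$ variables are the $\binom{t+s-1}{t}$ smallest monomials of degree $t$. So none of them belongs to $I$, and neither does any of their divisors. Hence $I \subseteq \fa$. If $s<n$, then $x_{n-s}^t$ is the largest of the $\binom{t+s}{t}$ smallest monomials of degree $t$. Since $h_t < \binom{t+s}{t}$, it belongs to $I$. Every monomial of degree $t$ in $x_1,\dots,x_{n-s}$ is at least as large. So we have
$$\fa^t \subseteq I \subseteq \fa,$$
and this is also true for $s = n$. Now $n-d \ge (n-s) + 2(t-1)$. Theorem \ref{main}(a), applied with $r = n-s$, $q = t-1$ and $N = t+1$, gives a prime $J$ of height $n-d$ for which $Q/J$ is as required in (c).

If $h_t \ge \binom{3t+d-2}{t}$, then $s \ge 2t+d-1$, and we can use Theorem \ref{main}(b).
\end{proof}

\begin{Remark}
{\rm Since $N$ is arbitrary in Theorem \ref{main}, one can also prescribe arbitrarily long sequences of polynomial growth. Let $u \ge t$ and $s \ge 2t+d-2$, and let $h_0,\dots,h_u$ be an O-sequence with $h_t < \binom{t+s}{t}$ and $h_u \ge \binom{u+s-1}{u}$. As in the above proof, its lex-segment ideal lies between $\fa^t$ and $\fa = (x_1,\dots,x_{n-s})$. Hence the sequence begins the Hilbert function of a Cohen-Macaulay domain of dimension $d$, and of a Gorenstein domain if $s \ge 2t+d-1$.}
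\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Necessity of the threshold}

We now show that Macaulay's inequalities are not sufficient if $h_t$ is small. In this section $(R,\mm)$ is an arbitrary Cohen-Macaulay local ring, which need not contain a field. Our tool is the theorem of Eakin and Sathaye \cite{ES}: if the residue field is infinite and $H_R(t) < \binom{t+b}{t}$, then there are $b$ elements $y_1,\dots,y_b \in \mm$ with $\mm^t = (y_1,\dots,y_b)\mm^{t-1}$. Part (a) below is close in spirit to Puthenpurakal's results on ideals with $d+1$ generators \cite{Pu}.

\begin{Theorem} \label{bounds}
Let $R$ be a Cohen-Macaulay local ring of dimension $d \ge 1$. Let $n = H_R(1)$ and $t \ge 2$. \par
{\rm (a)} If $H_R(t) < \binom{t+d+1}{t}$, then $n \le t^2H_R(t) + d$. \par
{\rm (b)} If $H_R(t) < \binom{2t+d-2}{t}$ and $H_R(t-1) = \binom{n+t-2}{t-1}$, then $n \le t^tH_R(t) + d$.
\end{Theorem}

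\begin{proof}
We may assume that the residue field is infinite. Set $s := 2$ in case (a) and $s := t-1$ in case (b). Since $H_R(t) \ge 1$, we may also assume that $n \ge s+d-1$. By the theorem of Eakin and Sathaye,
$$\mm^t = (z_1,\dots,z_{d-1},y_1,\dots,y_s)\mm^{t-1}$$
for suitable $z_i,y_j \in \mm$. By Nakayama's lemma, this condition depends only on the span of these elements in $\mm/\mm^2$, and it persists if the span is enlarged. So we may take them linearly independent modulo $\mm^2$. They generate an $\mm$-primary ideal. After a general linear change, $z_1,\dots,z_{d-1}$ is a regular sequence.

Let $\bar R := R/(z_1,\dots,z_{d-1})$, with maximal ideal $\nn$. This is a Cohen-Macaulay ring of dimension one with $\ell(\bar R/\nn^2) = n-d+2$. The ideal $\fc := (y_1^t,\dots,y_s^t)\bar R$ is $\nn$-primary and contained in $\nn^t$. Since $(y_1,\dots,y_s)\nn^t = \nn^{t+1}$, we have
\begin{equation} \label{length}
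\ell(\nn^t/\fc\nn^t) \le t^s\,\ell\big(\nn^t/(y_1,\dots,y_s)\nn^t\big) \le t^sH_R(t).
\end{equation}

To prove (a), let $H_i(-)$ denote Koszul homology with respect to $y_1^t,y_2^t$. Since $\bar R$ has positive depth, $H_2(\bar R) = H_2(\nn^t) = 0$. By the long exact sequence, $\bar R/\nn^t = H_2(\bar R/\nn^t)$ embeds into $H_1(\nn^t)$. The module $\nn^t$ has dimension less than two, so its Koszul homology has Euler characteristic zero \cite[Theorem 4.7.6]{BH}. Thus
$$n-d+2 \le \ell(\bar R/\nn^t) \le \ell(H_1(\nn^t)) = \ell(H_0(\nn^t)) = \ell(\nn^t/\fc\nn^t),$$
and (a) follows from \eqref{length}.

To prove (b), set $\fb := \fc\nn^t : \fc$. This is a proper ideal by Nakayama's lemma. The map $v \mapsto (vy_1^t,\dots,vy_s^t)$ embeds $\bar R/\fb$ into $(\nn^t/\fc\nn^t)^s$. Hence $\ell(\bar R/\fb) \le t^tH_R(t)$ by \eqref{length}. So it suffices to show that $\fb \subseteq \nn^2$.

Let $v \in \fb$. The ideal $\fc$ is a faithful module with $s = t-1$ generators. The determinant trick therefore gives $v^{t-1} \in \nn^t$. On the other hand, $R/\mm^t$ is a quotient of a regular local ring of dimension $n$. By the assumption on $H_R(t-1)$, the kernel is exactly the $t$-th power of the maximal ideal. Since the $z_i$ are independent modulo $\mm^2$, the ring $\bar R/\nn^t$ is also a regular local ring modulo the $t$-th power of its maximal ideal. In such a ring, an element of order one has nonzero $(t-1)$-st power. So $v \in \nn^2$.
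\end{proof}

Let $\theta(t,d)$ denote the least integer such that every O-sequence $h_0,\dots,h_t$ with $h_t \ge \theta(t,d)$ begins the Hilbert function of a Cohen-Macaulay local ring of dimension $d$. It exists by Theorem \ref{Macaulay}.

\begin{Corollary} \label{threshold}
For $t \ge 2$ and $d \ge 1$,
$$\max\left\{\binom{t+d+1}{t},\ \binom{2t+d-2}{t}\right\} \le \theta(t,d) \le \binom{3t+d-3}{t}.$$
In particular, $\theta(2,d) = \binom{d+3}{2}$. For fixed $d$, the number $\theta(t,d)$ lies between $4^{t+o(t)}$ and $(27/4)^{t+o(t)}$.
\end{Corollary}

\begin{proof}
The upper bound is Theorem \ref{Macaulay}. Let $h_t$ be less than the maximum on the left, and set $h_i := \binom{n+i-1}{i}$ for $i<t$. For large $n$ this is an O-sequence which violates Theorem \ref{bounds}.
\end{proof}

\begin{Remark}
{\rm By Example \ref{fiber}, the hypothesis of Theorem \ref{bounds}(a) is sharp for all $t \ge 2$ and $d \ge 1$. That is, $\binom{t+d+1}{t}$ is the least value of $H_R(t)$ that does not bound the embedding dimension of a $d$-dimensional Cohen-Macaulay ring. It would be interesting to know whether the upper bound of Corollary \ref{threshold} is the exact value of $\theta(t,d)$ for $t \ge 3$.}
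\end{Remark}

\end{document}
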